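# A short proof of the Foreman–Weiss global structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foreman and Weiss proved that odometer based systems and circular systems, with synchronous and anti-synchronous factor maps as morphisms, form isomorphic categories. We give a short, self-contained proof. The circular system attached to an odometer based system $X$ is a skew product. It has a cross-section $X\times Z$, where $Z$ is a product of finite sets, and changing finitely many coordinates of $Z$ does not change the orbit. By Kolmogorov's zero–one law, nothing equivariant can depend on $Z$. This one fact handles invariant measures, joinings of both kinds, and weakly mixing and compact extensions.

## 1. Introduction

Circular systems are symbolic models of untwisted Anosov–Katok diffeomorphisms [FW1]. The global structure theorem of Foreman and Weiss [FW2] says that they have the same factor and isomorphism structure as odometer based systems. It is a main step in the proof that measure preserving diffeomorphisms of the torus are unclassifiable [FW3].

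**Previous work.** To my knowledge the only proof is the original one. Later papers such as [FW3, Fo, GK] quote it. That proof uses:

- generic sequences of words, with a description of relative products by conditional empirical distributions [FW2, §2.6];
- estimates for stationary codes and for densities of words (§§4–5);
- an analysis of the "slippage" of reversed words (§6);
- separate approximation arguments for the two kinds of graph joining, for composition, and for non-ergodic joinings (§7).

The preservation of compact extensions is due to Glasner [FW2, §7.2]. His argument uses Veech's characterization of group extensions and a representation theorem deferred to [FW4].

**What is new.** We prove the whole theorem, including compact extensions and non-ergodic joinings, without any of these tools. We identify a circular system with a skew product (Proposition 2). The functor is then given on all morphisms by one pointwise formula, (7), which visibly respects composition. The remaining assertions follow from one descent lemma (Lemma 3).

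The tools are disintegration of measures, the Borel–Cantelli lemma and the zero–one law. No result of [FW2] is used. The proof also gives more: the functor is defined and fully faithful on all extensions of the odometer, with no assumption of ergodicity, finite entropy or symbolic presentation (Theorem B).

**Credit for ideas.** The digits $a_n$ below are the "genetic markers" of [FW2]. Our projection $(t,x)\mapsto x$ is their map $UT$, and identity (4) is an algebraic form of their alignment of a word with its reverse. The space $\Omega$ is the usual $(C,F)$-model of a rank-one transformation; see [D]. In Mackey's language [M], Lemma 3 expresses that the odometer is the range of a cocycle. Studying the invariant measures and joinings of a skew product through the Mackey range is a known idea; see [LP, DL].

## 2. Definitions and statement

We recall the definitions of [FW2]. The letter $T$ denotes the transformation of whichever system is at hand, and it acts on measures by push-forward. On sequences it is the shift, $(Tx)(d)=x(d+1)$. Intervals $[u,v)$ consist of integers.

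Fix integers $k_n,l_n\ge2$ with $\sum 1/l_n<\infty$. Put $K_0=q_0=1$, $p_0=0$ and
$$K_{n+1}=k_nK_n,\qquad q_{n+1}=k_nl_nq_n^2,\qquad p_{n+1}=k_nl_np_nq_n+1 .$$
Let $j_n(i)\in[0,q_n)$ be the residue of $p_n^{-1}i$ modulo $q_n$, with $j_0=0$. When $n$ is fixed we write $k,l,q,j$ for $k_n,l_n,q_n,j_n$.

The odometer is the group $O=\varprojlim\mathbb Z/K_n\mathbb Z\supset\mathbb Z$ with the map $a\mapsto a+1$. Writing $a=\sum a_nK_n$ identifies $O$ with $\prod_n[0,k_n)$. Its only invariant probability is the product $\lambda$ of the uniform measures. Points whose digits eventually agree differ by an integer.

**Odometer based systems.** A set of words of equal length is *uniquely readable* if none of them occurs in a concatenation of two of them, except as a prefix or suffix. An *odometer construction sequence* consists of uniquely readable sets $\mathcal W_n$, where $\mathcal W_0=\Sigma$ is a finite or countable alphabet and $\mathcal W_{n+1}\subset\mathcal W_n^{k_n}$. Its subshift $\mathbb K$ consists of the bi-infinite sequences each of whose finite subwords occurs in a word of some $\mathcal W_n$.

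Each $x\in\mathbb K$ is a concatenation of words of $\mathcal W_n$, because arbitrarily long windows can be parsed and there are only $K_n$ possible phases. The parsing is unique by unique readability. If the word covering $0$ begins at $-r_n$, then $\pi(x)=(r_n)_n$ defines the canonical factor map $\pi:\mathbb K\to O$.

**Circular systems.** Take new letters $b,e$. For words $v_0,\dots,v_{k-1}$ of length $q=q_n$ let
$$\mathcal C_n(v_0,\dots,v_{k-1})=\prod_{i=0}^{q-1}\ \prod_{a=0}^{k-1} b^{\,q-j(i)}\,v_a^{\,l-1}\,e^{\,j(i)}. \tag{1}$$
This word has length $q_{n+1}$. A *circular construction sequence* starts with $\mathcal W^c_0=\Sigma$. The set $\mathcal W^c_{n+1}$ is the image under $\mathcal C_n$ of a subset of $(\mathcal W^c_n)^{k_n}$ that is uniquely readable over the alphabet $\mathcal W_n^c$. The subshift $\mathbb K^c$ is defined as before.

The two kinds of construction sequence are in bijection by $\mathcal W^c_n=c_n(\mathcal W_n)$, where
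$$c_0=\mathrm{id},\qquad c_{n+1}(w_0\cdots w_{k-1})=\mathcal C_n(c_nw_0,\dots,c_nw_{k-1}).$$
Indeed, $\mathcal C_n$ is injective. Also, if $\mathcal W_n$ is uniquely readable, its words occur in a concatenation of its words only at multiples of $K_n$. So a subset of $\mathcal W_n^{k_n}$ is uniquely readable over $\Sigma$ exactly when it is so over $\mathcal W_n$. (One may also require, as in [FW2], that every word be used in every word of the next stage. This condition is the same on both sides and plays no role.)

Let $\omega_0=*$ and $\omega_{n+1}=\mathcal C_n(\omega_n,\dots,\omega_n)$, and let $\mathcal K$ be the resulting subshift. The canonical factor map $\pi:\mathbb K^c\to\mathcal K$ replaces each letter of $\Sigma$ by $*$.

**Reflections.** The reflection of $O$ is $a\mapsto-a$. The reflection of $\mathcal K$ is $\mathrm{rev}\circ\natural$, where $\mathrm{rev}(s)(d)=s(-d)$ and
$$\natural(s)(d)=\lim_n\Lambda_n(T^ds),\qquad \Lambda_n(s)=s\big(q_n-1-A_n-2r_n(s)\big),\qquad A_n=-\sum_{m<n}j_m(1).$$
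Here $-r_n(s)$ is where the copy of $\omega_n$ covering $0$ begins. We shall prove that this definition makes sense almost everywhere.

**The categories.** An object of $\mathcal{OB}$ is an odometer construction sequence together with an ergodic invariant probability on its subshift. Objects of $\mathcal{CB}$ are defined likewise from circular construction sequences. As in [FW2], these measures are non-atomic; on $\mathbb K$ this is automatic.

A *joining of sign* $\epsilon=\pm1$ from $(X,\mu)$ to $(Y,\nu)$ is a $T\times T^\epsilon$-invariant probability with marginals $\mu,\nu$, under which almost surely

- $\pi y=\pi x$, if $\epsilon=1$ (*synchronous*);
- $\pi y$ is the reflection of $\pi x$, if $\epsilon=-1$ (*anti-synchronous*).

Joinings are composed by taking the relatively independent product over the middle system and then forgetting that system. The morphisms of both categories are the *graph joinings* of either sign, that is, those carried by the graph of a map $X\to Y$.

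**Extensions.** Let $\phi:(X,\mu)\to(Y,\nu)$ be a factor map of ergodic systems, with disintegration $\mu=\int\mu^y\,d\nu(y)$. Give $X\times_YX$ the measure $\int\mu^y\times\mu^y\,d\nu(y)$. The extension is *weakly mixing* if $X\times_YX$ is ergodic. It is *compact* if the ranges of the operators
$$L_Hu(x)=\int H(x,x')\,u(x')\,d\mu^{\phi x}(x'),\qquad H\in L^\infty(X\times_YX)\text{ invariant},$$
span a dense subspace of $L^2(X)$. This is the first of Furstenberg's equivalent definitions [Fu, §6.3]; see also [J, Theorem 4.1].

> **Theorem A** (Foreman–Weiss; Glasner for compact extensions). There is a sign-preserving isomorphism of categories $\mathcal F:\mathcal{OB}\to\mathcal{CB}$ that sends $\mathbb K$ to $\mathbb K^c$. A morphism is a measure isomorphism, a weakly mixing extension, or a compact extension if and only if its image is. Moreover, $\mathcal F$ extends to an isomorphism of the larger categories whose morphisms are all synchronous and anti-synchronous joinings.

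## 3. Coordinates for the circular base

Let $Z_n=[0,q_n)\times[0,l_n-1)$. Let $Z=\prod_nZ_n$, with the product $\zeta$ of the uniform measures. In (1), the copies of the argument $v_a$ begin at the positions
$$o_n(a,z)=(ik+a)lq+q-j(i)+mq,\qquad z=(i,m)\in Z_n. \tag{2}$$
The index set $Z_n$ does not depend on $a$. This is the source of the product structure below.

Let $\Omega$ be the set of integer sequences $t=(t_n)$ such that, for all large $n$,
$$t_{n+1}-t_n=o_n(a_n,z_n)\quad\text{for some }a_n\in[0,k_n),\ z_n\in Z_n. \tag{3}$$
Sequences that eventually agree are identified. We call $(a_n,z_n)$ the *digits* of $t$. The number $t_n$ will be the position of the origin inside a circular word of stage $n$. The group $\mathbb Z$ acts freely on $\Omega$ by adding constants, and *two points lie in the same orbit exactly when their digits eventually agree.*

For $n\ge1$ the word (1) begins and ends with an added letter, so $1\le o_n\le q_{n+1}-q_n-1$. Hence $t_n\to\infty$ and $q_n-t_n\to\infty$ for every $t\in\Omega$.

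Let $\Omega_N$ consist of the points that have a representative satisfying $0\le t_N<q_N$ and (3) for all $n\ge N$. These sets increase to $\Omega$. For such a representative and $n\ge N$ we have $0\le t_n<q_n$, and $t_{n+1}$ determines $t_n,a_n,z_n$, because the copies in (1) are disjoint. Thus
$$\Omega_N=[0,q_N)\times\prod_{n\ge N}\big([0,k_n)\times Z_n\big),$$
and $\Omega$ is a standard Borel space. In particular, *$\Omega_0=O\times Z$, and this set meets every orbit.*

Define $g:\Omega\to O$ as follows. If $N$ is least with $t\in\Omega_N$, then $g(t)$ has digits $0$ for $n<N$ and $a_n(t)$ for $n\ge N$. Then $g(a,z)=a$ on $\Omega_0$, and
$$\tau(t):=g(t+1)-g(t)\in\mathbb Z .$$
Put $\theta_N=\prod_{n\ge N}(1-1/l_n)$. These numbers are positive and tend to $1$.

**Lemma 1.**

(a) $\Omega$ has a unique invariant probability $\kappa$. Its restriction to $\Omega_0$ is $\theta_0\,\lambda\times\zeta$.

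(b) The measures $g_*\kappa$ and $\lambda$ have the same null sets.

(c) The formula $(Jt)_n=q_n-1-A_n-t_n$ defines, almost everywhere, a $\kappa$-preserving involution of $\Omega$. It satisfies $J(t+1)=Jt-1$ and $g(Jt)+g(t)\in\mathbb Z$ almost everywhere.

*Proof.* (a) The levels $\{t\in\Omega_n:t_n=r\}$, $0\le r<q_n$, are translates of one another. Each is a union of $k_nq_n(l_n-1)$ levels of stage $n+1$. So an invariant probability satisfies $\kappa(\Omega_n)=(1-1/l_n)\kappa(\Omega_{n+1})$, and it gives each level of stage $n$ the mass $\theta_n/q_n$. Its restriction to $\Omega_N$ must therefore be $\theta_N$ times the product of the uniform measures.

Conversely, these restrictions are consistent and define a probability. The map $t\mapsto t+1$ preserves it on each level with $r<q_n-1$, and such levels cover $\Omega$.

(b) By (a), $g_*\kappa\ge\theta_0\lambda$. If $\lambda(E)=0$, then $g^{-1}(E+\mathbb Z)$ is invariant and meets $\Omega_0$ in a null set, so it is null.

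(c) Fix $n$. Since $j$ is additive modulo $q$, the number $\eta=\big(j(1)+j(i)+j(q-1-i)\big)/q$ is $0$, $1$ or $2$. If $1\le m\le l-3$, then $m'=l-3-m+\eta$ lies in $[0,l-1)$, and (2) gives
$$o_n\big(a,(i,m)\big)+o_n\big(k-1-a,(q-1-i,m')\big)=q_{n+1}-q_n+j_n(1). \tag{4}$$
The condition on $m$ fails with $\zeta$-probability at most $2/(l_n-1)$. By Borel–Cantelli, the digits of almost every $t\in\Omega_0$ satisfy it for all large $n$. By invariance, so do those of almost every $t\in\Omega$. Now
$$(Jt)_{n+1}-(Jt)_n=q_{n+1}-q_n+j_n(1)-(t_{n+1}-t_n).$$
So for such $t$, (4) shows that $Jt\in\Omega$ and that $a_n(Jt)=k_n-1-a_n(t)$ for large $n$. These are eventually the digits of $-1-g(t)$, whence $g(Jt)+g(t)\in\mathbb Z$.

The relations $J^2t=t$ and $J(t+1)=Jt-1$ are clear from the formula. The second makes $J_*\kappa$ invariant, so $J_*\kappa=\kappa$. ∎

Write $J_1=\mathrm{id}$ and $J_{-1}=J$. Then $J_\delta J_\epsilon=J_{\delta\epsilon}$ and $g(J_\epsilon t)-\epsilon g(t)\in\mathbb Z$.

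## 4. Circular systems are skew products

An *$O$-space* is a standard Borel space $X$ with a Borel automorphism $T$ and a Borel map $\pi:X\to O$ such that $\pi(Tx)=\pi x+1$. Define
$$\widehat X=\{(t,x)\in\Omega\times X: g(t)=\pi x\},\qquad T(t,x)=\big(t+1,\ T^{\tau(t)}x\big),\qquad \pi(t,x)=t .$$
Whenever $g(t)-\pi x$ is an integer $d$, write $[t,x]=(t,T^dx)\in\widehat X$. Then
$$[t,Tx]=[t,x],\qquad T[t,x]=[t+1,x]. \tag{5}$$

**Proposition 2.** After a countable invariant set is removed, $\mathcal K$ is equivariantly Borel isomorphic to $\Omega$, and its reflection becomes $J$ almost everywhere. Over this identification $\mathbb K^c$ is equivariantly Borel isomorphic to $\widehat{\mathbb K}$, after we remove a countable invariant set from $\mathbb K^c$ and, from both spaces, the part over the $\kappa$-null invariant set $g^{-1}(\mathbb Z)$.

Every invariant probability on $\widehat{\mathbb K}$ projects to $\kappa$ and so is non-atomic. The proposition therefore identifies these measures with the non-atomic invariant probabilities on $\mathbb K^c$.

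*Proof.* **Step 1: for $n\ge1$, distinct occurrences of $\omega_{n+1}$ cannot overlap.**

Put $B_n=q_0+\dots+q_{n-1}$. By induction, $\omega_n$ begins with a run of exactly $B_n$ letters $b$, has no longer run of $b$'s, does not end in $b$, and does not contain $be$. Indeed, the factor of $\omega_{n+1}$ indexed by $(i,a)$ in (1) begins with a run of length $q-j(i)+B_n$, and its other runs of $b$'s lie inside copies of $\omega_n$. Since $j(i)=0$ only for $i=0$, the word $b^{B_{n+1}}$ occurs in $\omega_{n+1}$ exactly at the positions $alq$, $0\le a<k$.

Suppose copies of $\omega_{n+1}$ begin at $0$ and at $d$, with $0<d<q_{n+1}$. A run of $b$'s that begins inside the first copy also ends inside it. Applying this to the initial run of the second copy gives $d=alq$ with $0<a<k$. But then the second copy has $b^{B_{n+1}}$ at position $d+(k-a)lq=klq<q_{n+1}$, where the first copy does not. This is a contradiction.

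**Step 2: the points of $\mathbb K^c$.**

Only countably many sequences in $\{b,e\}^{\mathbb Z}$ avoid $be$. Remove them. Every remaining $y\in\mathbb K^c$ has a letter $y(d)\in\Sigma$.

Let $n\ge2$. The window of radius $q_n$ about $d$ occurs in a circular word of a later stage, in which each letter of $\Sigma$ lies in a word of stage $n$. So $d$ is covered by an occurrence of some $c_n(w_n)$, $w_n\in\mathcal W_n$. This occurrence is unique, by Step 1 applied to $\pi y$. Let it begin at $-t_n$. By uniqueness, it is one of the copies that (1) writes in $c_{n+1}(w_{n+1})$. Hence (3) holds, and
$$w_n\text{ is the block numbered }a_n\text{ among the }k_n\text{ blocks of }w_{n+1}.$$
Given $a\in O$, call a sequence of words $w_n\in\mathcal W_n$ with this property for all large $n$ an *$a$-chain*. Identify chains that eventually agree.

The intervals $[-t_n,q_n-t_n)$ exhaust $\mathbb Z$. So the point $t\in\Omega$ and the $g(t)$-chain $(w_n)$ do not depend on $d$, and they determine $y$. Conversely, given $t\in\Omega$ and a $g(t)$-chain, the words $c_n(w_n)$ placed at $-t_n$ are eventually nested and define such a point $y$. The shift replaces $t$ by $t+1$ and keeps the chain.

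The same argument applies to $\mathcal K$, where there is only one chain. It identifies $\mathcal K$, less a countable set, with $\Omega$. The canonical factor map becomes $y\mapsto t$.

**Step 3: comparison with $\mathbb K$.**

If $x\in\mathbb K$ and $\pi x=a$, the words of $\mathcal W_n$ covering $0$ form an $a$-chain. If $a\notin\mathbb Z$, their intervals exhaust $\mathbb Z$. In that case the points of $\pi^{-1}(a)$ correspond bijectively to the $a$-chains, and all points of one orbit have the same chain.

For $g(t)\notin\mathbb Z$, send $y$ to $(t,x)$, where $x$ is the point over $g(t)$ with the same chain as $y$. This is a Borel bijection, and it sends $Ty$ to $[t+1,x]=T(t,x)$.

**Step 4: the reflection.**

Let $s_t\in\mathcal K$ correspond to $t$, and suppose $Jt\in\Omega$. For large $n$ we have $r_n(s_t)=t_n$ and $0\le (Jt)_n<q_n$. Therefore
$$\Lambda_n(s_t)=s_t\big((Jt)_n-t_n\big)=\omega_n\big((Jt)_n\big)=s_{Jt}(0).$$
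So the limit defining $\natural$ exists, and $\natural(s_t)(d)=s_{J(t+d)}(0)=s_{Jt}(-d)$. That is, $\mathrm{rev}(\natural s_t)=s_{Jt}$. ∎

The rest of the proof makes no use of words.

## 5. Descent

An *$O$-system* is an $O$-space $X$ with an invariant probability $\mu$. Disintegrate it over $O$ as $\mu=\int\mu_a\,d\lambda(a)$, so that $\mu_{a+1}=T\mu_a$. Define a probability on $\widehat X$ by
$$\hat\mu=\int\delta_t\times\mu_{g(t)}\,d\kappa(t).$$
By Lemma 1(b) this is well defined, and its projection to $X$ has the same null sets as $\mu$. It is invariant because $T(\delta_t\times\mu_{g(t)})=\delta_{t+1}\times\mu_{g(t+1)}$. As usual, we arrange that almost everywhere identities hold on invariant sets of full measure.

Identify a point $((\pi x,z),x)$ over $\Omega_0$ with $(x,z)$. By Lemma 1(a),
$$\text{the part of }(\widehat X,\hat\mu)\text{ over }\Omega_0\text{ is }(X\times Z,\ \theta_0\,\mu\times\zeta),\text{ and it meets every orbit.} \tag{6}$$

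**Lemma 3 (descent).** Let $X$ be an $O$-system, and let $E$ be a standard Borel space with a Borel automorphism $S$. Suppose that $f:\widehat X\to E$ is measurable and
$$f(T(t,x))=S^{\tau(t)}f(t,x)\quad\text{a.e.}$$
Then $f(t,x)=F(x)$ a.e., for an a.e. unique measurable $F:X\to E$, and $F\circ T=S\circ F$ a.e.

*Proof.* Iterating the hypothesis gives, for almost every $(t,x)$,
$$f[t',x]=S^{\,g(t')-g(t)}f(t,x)\quad\text{for all }t'\in t+\mathbb Z .$$
Let $t=(a,z)\in\Omega_0$ and use the coordinates (6).

If $z'$ differs from $z$ in finitely many places, we may take $t'=(a,z')$. This gives $f(x,z')=f(x,z)$. By Fubini's theorem and Kolmogorov's zero–one law, $f(x,z)=F(x)$ a.e., for an a.e. unique measurable $F$.

If $a\neq-1$, then $a+1$ differs from $a$ in finitely many digits, so we may take $t'=(a+1,z)$. This gives $F(Tx)=SF(x)$ a.e.

Now $f$ and $(t,x)\mapsto F(x)$ both satisfy the hypothesis, so the set where they agree is invariant. It contains almost all of $X\times Z$, so it has full measure by (6). ∎

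## 6. The functor

Joinings of sign $\pm1$ between $O$-systems, or between systems $\widehat X$, are defined as in §2, with the reflections $a\mapsto -a$ and $J$.

> **Theorem B.**
>
> 1. For every $O$-space $X$, the map $\mu\mapsto\hat\mu$ is a bijection between the invariant probabilities on $X$ and those on $\widehat X$. The invariant functions of $(\widehat X,\hat\mu)$ are the functions $(t,x)\mapsto F(x)$ with $F$ invariant. In particular, $\hat\mu$ is ergodic if and only if $\mu$ is.
> 2. For all $O$-systems $X,Y$ and each sign, there is a bijection between the joinings of that sign from $X$ to $Y$ and those from $\widehat X$ to $\widehat Y$. These bijections respect identities and composition. A joining is a graph joining if and only if its image is.
> 3. A factor map of either sign between ergodic $O$-systems is weakly mixing, or compact, if and only if its image is.

Theorem A follows at once. Proposition 2, part 1 and the bijection of construction sequences give the bijection on objects. Part 2 gives the isomorphism of categories, both for graph joinings and for all joinings. Measure isomorphisms correspond, since they are the invertible morphisms of $\mathcal{OB}$ and $\mathcal{CB}$. Part 3 gives the rest.

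### Proof of part 1

Injectivity follows from (6). Let $m$ be an invariant probability on $\widehat X$. It projects to $\kappa$, so $m=\int\delta_t\times m_t\,d\kappa(t)$. Here $m_t$ is carried by $\pi^{-1}(g(t))$, and $m_{t+1}=T^{\tau(t)}m_t$.

Apply Lemma 3 to the $O$-system $O$ itself, for which $\widehat O=\Omega$, with $E$ the space $\mathrm{Prob}(X)$ of Borel probabilities on $X$. It gives $m_t=\mu_{g(t)}$, where $\mu_a$ is carried by $\pi^{-1}(a)$ and $\mu_{a+1}=T\mu_a$. Then $\mu=\int\mu_a\,d\lambda(a)$ is invariant and $m=\hat\mu$.

The statement about invariant functions is Lemma 3 with $E=\mathbb C$ and $S=\mathrm{id}$. ∎

### Proof of part 2

An *$\epsilon$-kernel* from $(X,\mu)$ to $Y$ is a measurable map $P:X\to\mathrm{Prob}(Y)$, defined up to null sets, such that $P(Tx)=T^\epsilon P(x)$ and $P(x)$ is carried by the fibre over $\epsilon\,\pi x$. An $\epsilon$-kernel from $\widehat X$ to $\widehat Y$ is defined in the same way, with the fibre over $J_\epsilon t$.

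The disintegration $\rho=\int\delta_x\times P(x)\,d\mu(x)$ identifies the joinings of sign $\epsilon$ from $(X,\mu)$ to $(Y,\nu)$ with the $\epsilon$-kernels for which $P\mu:=\int P(x)\,d\mu(x)$ equals $\nu$. Graph joinings are the kernels whose values are point masses. Composition of joinings becomes $(QP)(x)=\int Q(y)\,P(x)(dy)$.

For a measure $m$ carried by a fibre of $Y$, let $[t,m]$ be its image under $y\mapsto[t,y]$. For an $\epsilon$-kernel $P$ define
$$\boxed{\ \widehat P[t,x]=[J_\epsilon t,\ P(x)].\ } \tag{7}$$
The right side is defined because $g(J_\epsilon t)-\epsilon g(t)\in\mathbb Z$. By (5), it does not change when $x$ is replaced by $Tx$. Also $\widehat P[t+1,x]=[J_\epsilon t+\epsilon,P(x)]=T^\epsilon\widehat P[t,x]$. So $\widehat P$ is an $\epsilon$-kernel from $\widehat X$ to $\widehat Y$.

*Bijectivity.* Let $R$ be any $\epsilon$-kernel from $\widehat X$ to $\widehat Y$. The map $y\mapsto[J_\epsilon t,y]$ is a bijection from the fibre of $Y$ over $\epsilon g(t)$ onto the fibre of $\widehat Y$ over $J_\epsilon t$. Hence
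$$R(t,x)=[J_\epsilon t,\ f(t,x)]$$
for a unique probability $f(t,x)$ carried by the former fibre, and $f$ is measurable. The equation $R\circ T=T^\epsilon R$ reads
$$[J_\epsilon t+\epsilon,\ f(T(t,x))]=[J_\epsilon t+\epsilon,\ f(t,x)].$$
The two measures inside the brackets lie over $\epsilon g(t+1)$ and $\epsilon g(t)$. So the equation says that $f(T(t,x))=T^{\epsilon\tau(t)}f(t,x)$. Lemma 3, with $E=\mathrm{Prob}(Y)$ and $S=T^\epsilon$, shows that $R=\widehat P$ for a unique $\epsilon$-kernel $P$.

*Marginals.* The measure $\nu'=P\mu$ is invariant, and its fibre measure over $\epsilon a$ is $\nu'_{\epsilon a}=P\mu_a$. Therefore
$$\widehat P(\delta_t\times\mu_{g(t)})=[J_\epsilon t,\ \nu'_{\epsilon g(t)}]=\delta_{J_\epsilon t}\times\nu'_{g(J_\epsilon t)}.$$
Since $J_\epsilon$ preserves $\kappa$, integration gives $\widehat P\hat\mu=\widehat{P\mu}$. By part 1, $\widehat P\hat\mu=\hat\nu$ if and only if $P\mu=\nu$. So (7) restricts to a bijection of joinings.

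*Composition.* If $P$ and $Q$ are composable joinings of signs $\epsilon$ and $\delta$, then
$$(\widehat Q\widehat P)[t,x]=\int\widehat Q[J_\epsilon t,y]\,P(x)(dy)=\int[J_{\delta\epsilon}t,\ Q(y)]\,P(x)(dy)=\widehat{QP}[t,x].$$
Finally, (7) sends the identity to the identity, and $\widehat P[t,x]$ is a point mass exactly when $P(x)$ is. ∎

### Proof of part 3

It suffices to treat synchronous maps. Indeed, $\overline Y=(Y,T^{-1},-\pi)$ is an $O$-system. An anti-synchronous map $X\to Y$ is a synchronous map $X\to\overline Y$ followed by the anti-synchronous isomorphism $\mathrm{id}:\overline Y\to Y$. By part 2, the image of the latter is again an isomorphism.

So let $\phi:X\to Y$ be synchronous. Then $\hat\phi(t,x)=(t,\phi x)$, and $W=X\times_YX$ is an $O$-system. Since $\mu_a=\int\mu^y\,d\nu_a(y)$, the fibre measure of $\hat\mu$ over $(t,y)\in\widehat Y$ is $\delta_t\times\mu^y$. Hence, as measure preserving systems,
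$$\widehat X\times_{\widehat Y}\widehat X=\widehat W .$$
By part 1, $\widehat W$ is ergodic if and only if $W$ is. This settles weak mixing.

The family of operators $L_H$ is closed under adjoints. So $\phi$ is compact if and only if their common null space $N\subset L^2(X)$ is zero. Let $\widehat N\subset L^2(\widehat X)$ be the corresponding space for $\hat\phi$. By part 1, $\widehat W$ has the same invariant functions $H$ as $W$. So the operators for $\hat\phi$ are
$$\widehat L_Hu(t,x)=\int H(x,x')\,u(t,x')\,d\mu^{\phi x}(x').$$
They commute with $T$ and with multiplication by $1_{\Omega_0}(t)$. By (6), $\widehat N\ne0$ if and only if $\widehat N$ contains a nonzero function supported on $X\times Z$. On $L^2(X\times Z)=L^2(X)\otimes L^2(Z)$ the operators are $L_H\otimes I$, and their common null space is $N\otimes L^2(Z)$. Hence $\widehat N=0$ if and only if $N=0$. ∎

This completes the proofs of Theorems A and B.

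## 7. Comparison with the original functor

These remarks are not needed for the proof.

**The reflection of the odometer.** In [FW2] the reflection is written $a\mapsto-a$, while exact alignment of words with reversed words corresponds to $a\mapsto-1-a$. The two conventions differ by one shift of the target. Our proof applies verbatim to either, since the bracket ignores shifts.

**Measures of words.** Let $n\ge2$ and $w\in\mathcal W_n$, and write $\langle w\rangle$ for the cylinder at $0$. Consider the part of $X\times Z$, with $X=\mathbb K$, where the word of stage $n$ covering $0$ is $w$. It has measure $\theta_0K_n\,\mu\langle w\rangle$. It is also a disjoint union of translates of $\langle c_nw\rangle$, one for each of the $q_n\theta_0/\theta_n$ letters of $\Sigma$ in $c_nw$. Hence
$$\hat\mu\langle c_nw\rangle=\frac{\theta_nK_n}{q_n}\,\mu\langle w\rangle .$$
This is the relation of [FW2, §5.1]. So our bijection on objects is theirs, and it has the same continuity properties.

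**Morphisms.** Foreman and Weiss define the image of a graph joining through the empirical distributions of the pairs $(c_nu_n,c_nv_n)$, where $u_n,v_n$ are the words covering $0$ in a typical pair of points. In the anti-synchronous case the second word is reversed and shifted by $A_n$. By Proposition 2 and (7), these are exactly the words, in the same relative position, that cover $0$ in a typical pair for our joining. By the ergodic theorem the two joinings coincide. Thus (7) is a closed formula for the Foreman–Weiss functor.
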